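# Passive scalar turbulence: the position of the maximal anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the velocity exponent $\xi$ at which the anomaly of the structure function of order $2n$ peaks in the Kraichnan advection model. In high dimension $d$ we prove an expansion in $1/[d(2-\xi)]$ that holds to all orders, uniformly in $\xi$. It shows that, outside a layer $2-\xi=O(1/d)$, the maximum lies at $2-\xi=\sqrt{52/d}+O(1/d)$. Each unit increase of $n$ lowers this value of $\xi$ by $80/(13d)$ to leading order. In every fixed dimension $d\ge2$ we prove that the global maximum lies at $\xi=n^{-1/2+o(1)}$. This establishes, in two limits, the shift found numerically by Mazzino and Muratore-Ginanneschi.

---

In the Kraichnan model [1] a scalar $\theta$ is carried by a Gaussian, white-in-time velocity whose increments have variance proportional to $r^\xi$, with $0<\xi<2$. The structure functions $S_{2n}(r)=\langle[\theta(\mathbf r)-\theta(\mathbf 0)]^{2n}\rangle$ scale as $r^{\zeta_{2n}}$, and intermittency is measured by the anomaly $\sigma_{2n}=n\zeta_2-\zeta_{2n}$. Perturbation theory is available for small $\xi$ [2], near the Batchelor limit $\xi=2$ [3], and in large dimension, where [4]
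$$\sigma_{2n}\simeq 2n(n-1)\,\xi/d. \tag{1}$$
The $\xi$ expansion has been carried to third order [5], and high moments have been treated by instanton methods [6,7]. These calculations are formal. Rigorous work on the model has mostly concerned second moments and Sobolev regularity [8]. Anomalous exponents were recently proved for a different model, with a steady flow [9].

Lagrangian simulations [10] show that $\sigma_4$ has a maximum inside the interval $0<\xi<2$. Mazzino and Muratore-Ginanneschi [11] tested (1) for $S_4$ up to $d=30$, at two values of $\xi$, and identified $1/[d(2-\xi)]$ as the small parameter. They also found that in three dimensions $\sigma_6$ peaks at a smaller $\xi$ than $\sigma_4$, and argued that the peak should keep moving as $n$ grows. Formula (1) cannot describe this, since it increases all the way to $\xi=2$. To our knowledge the position of the peak has not been determined analytically.

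This Letter has two aims. The first is to prove that in every dimension the peak moves to $\xi=0$ as $n\to\infty$, and to find the rate (Theorem 1). The second, and main, aim is to replace (1) by an expansion that remains valid at the peak, and to extract from it the position of the peak and its shift with $n$ (Theorem 2).

We begin with the model. Put
$$\gamma=2-\xi,\qquad \varepsilon=\frac1{d\gamma},\qquad N=2n .$$
Velocity increments over $\mathbf r$ have covariance $2\delta(t-t')D(\mathbf r)$, where
$$D(\mathbf r)=\varepsilon r^\xi\Big[\mathbb 1+\frac{\xi}{d-1}\,(\mathbb 1-\hat{\mathbf r}\hat{\mathbf r})\Big].$$
The prefactor only fixes the unit of time. The forcing is Gaussian and white in time. Its correlation $\chi(r)$ is smooth, isotropic, rapidly decreasing and not identically zero. The diffusivity is zero.

The separations $x_{ij}=x_i-x_j$ of Lagrangian particles are martingales with
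$$d\langle x_{ij},x_{kl}\rangle=[D(x_{il})+D(x_{jk})-D(x_{ik})-D(x_{jl})]\,dt. \tag{2}$$
For a pair $a=(ij)$, the variable $R=r_a^\gamma$ obeys $dR=dt+\gamma\sqrt{2\varepsilon R}\,d\beta$, with $\beta$ a Brownian motion. This is a rescaled squared Bessel process of dimension $2d/\gamma>2$. Distinct particles therefore never meet, and $E|\chi(r_a(t))|\le Ct^{-d/\gamma}$ for every starting point.

The steady state is defined by the usual Lagrangian formula [10,12],
$$C_N(x_1,\dots,x_N)=\sum_{\text{pairings }\pi}E\prod_{a\in\pi}\int_0^\infty\chi(r_a(t))\,dt .$$
Each $C_N$ is bounded, and $C_2(0)-C_2(r)\asymp r^\gamma$ at small $r$.

We shall follow clouds of particles. Take a reference particle and an infinite sample of particles with independent initial positions. Their paths relative to the reference are exchangeable. By de Finetti's theorem, weighted empirical measures carry a bounded, compactly supported density $\phi$ into a random measure $\phi_t$, linear in $\phi$. The $K$-th moment of $\phi_t$ is the law of $K$ particles started from $\phi^{\otimes K}$. This is the flow of kernels of Le Jan and Raimond [13].

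Itô's formula and the Markov property pass to $\phi_t$ by the law of large numbers. For $\phi\ge0$, incompressibility bounds the density of $E\phi_t^{\otimes K}$ by $(\sup\phi)^K$ for every $K$. Hence $\phi_t\le\sup\phi$ almost surely.

Write $Q_h(\phi)=\iint h(|x-y|)\phi(x)\phi(y)$. Given the flow, let $\theta(\phi)$ be Gaussian with variance $\int_0^\infty Q_\chi(\phi_t)dt$. Its moments are given by the $C_N$. In terms of $L^p$ norms over the randomness,
$$\|\theta(\phi)\|_N^N=(N-1)!!\,\Big\|\int_0^\infty Q_\chi(\phi_t)\,dt\Big\|_n^n. \tag{3}$$
Local averages of $\theta$ converge in $L^2$ and have bounded moments of all orders, so point values exist in every $L^N$. We set
$$\mathsf S(r)=S_N(r)^{1/N},\qquad \zeta_N=\liminf_{r\to0}\frac{\log S_N(r)}{\log r}.$$
Then $\zeta_2=\gamma$, and $\zeta_N$ is nondecreasing in $N$ by Hölder's inequality. The triangle inequality gives $\mathsf S(kr)\le2\max(1,k)\,\mathsf S(r)$.

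Let $\rho_r$ be the uniform probability density on the ball of radius $r$. We call $\rho_{r/2}-\rho_r$ and $\rho_r(\cdot-re_1)-\rho_r$ the two *test functions at scale $r$*. If $A(r)$ is the larger of their norms $\|\theta(\phi)\|_N$, telescoping gives
$$\mathsf S(r)\le3\sum_{j\ge0}A(2^{-j}r). \tag{4}$$
Lower bounds on $\mathsf S$ will come from the following estimate.

**Lemma.** *Let $\phi$ be a difference of two bounded probability densities supported in the ball of radius $2r$, and let $g_\tau(r)=e^{-\tau r^2}$. Then $\|Q_{g_\tau}(\phi_t)\|_n\le C\,\mathsf S(r)^2$, with $C$ independent of $r$ and $t$.*

*Proof.* Condition (3) on the past at time $t$. Jensen's inequality gives $\|Q_{C_2}(\phi_t)\|_n\le\|\theta(\phi)\|_N^2$. By scale invariance of the particle motion, for every $L>0$,
$$\|Q_{C_2(\cdot/L)}(\phi_t)\|_n\le C\max(1,L^{-2})\,\mathsf S(r)^2 .$$
The spectral measure of $C_2$ is isotropic and has mass in some shell $0<k_1\le|k|\le k_2$. Hence the Fourier transform of
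$$\int_0^\infty C_2(\cdot/L)\,L^{-d}e^{-k_1^2/4\tau L^2}\,\frac{dL}L$$
dominates a positive multiple of $e^{-k^2/4\tau}$. Minkowski's inequality in $L$ concludes. ∎

We first consider high orders in a fixed dimension.

**Theorem 1.** *Fix $d\ge2$. There are $c,C>0$ such that, for all large $n$,*
$$2n-C\sqrt{n\log n}\le\sup_\xi\sigma_{2n}\le2n-c\sqrt n .$$
*Every $\xi$ at which $\sigma_{2n}$ is within $1$ of its supremum satisfies*
$$\frac{c}{\sqrt{n\log n}}\le\xi\le C\sqrt{\frac{\log n}{n}} .$$

*Proof.* We show that, for $0<\xi\le1$ and $n\ge2$,
$$c\min(n,1/\xi)\le\zeta_{2n}\le C\xi^{-1}\log n, \tag{5}$$
with constants depending only on $d$. This suffices, because $2n-\sigma_{2n}=n\xi+\zeta_{2n}$. At $\xi=\sqrt{\log n/n}$ this sum is at most $C\sqrt{n\log n}$. It is always at least $c\sqrt n$. At a near-maximizer both of its terms are at most $C\sqrt{n\log n}$, which gives the two bounds on $\xi$.

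*Upper bound in (5).* We bias the velocity by a flow that pulls two clouds apart. The idea comes from the instanton calculations [6,7]; here it is implemented by a change of measure.

Choose a smooth, compactly supported, divergence-free field $U$ with three properties: it vanishes near $0$, it equals $e_1$ on the ball $\mathcal B=\{|y-e_1|\le1/2\}$, and it is equivariant under the mirror $y_1\mapsto-y_1$. The transverse spectral density of the velocity is at least $c\xi|q|^{-d-\xi}$. By Cauchy–Schwarz in Fourier space, whenever $\sum\eta_i=0$,
$$\Big(\sum_i\eta_i\cdot U(x_i)\Big)^2\le-H\sum_{i,j}\eta_i\cdot D(x_{ij})\eta_j,\qquad H=C/\xi. \tag{6}$$

Fix a large $P$. Let $\dot\ell=P\ell^{1-\gamma}$ with $\ell(0)=r$, and stop at the time $t_1$ at which $\ell=1$. Measure positions from the reference particle. By (6) we may adjoin a martingale $G$ to the particle system, with
$$d\langle G,x_i\rangle=\dot\ell\,U(x_i/\ell)\,dt,\qquad d\langle G\rangle=H\dot\ell^2\ell^{-\xi}dt,$$
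because the joint covariance is nonnegative. Then $\langle G\rangle_{t_1}=PH\log(1/r)$. The density $Z=\exp(G-\langle G\rangle/2)$ at time $t_1$ satisfies
$$\|Z\|_{N/(N-1)}=r^{-PH/[2(N-1)]}.$$

Under $Z$, by Girsanov's theorem, $y=x/\ell$ evolves in the time $\log\ell$ with the generator
$$\mathcal G=(U(y)-y)\cdot\nabla+P^{-1}D_{\alpha\beta}(y)\partial_\alpha\partial_\beta .$$
On $\mathcal B$ put $g=1-\exp[kP(|y-e_1|^2-\tfrac14)]$, which vanishes on the boundary. For a small constant $k$,
$$\mathcal Gg\ge k(1-g)\big[P|y-e_1|^2-2\,\mathrm{tr}D\big]\ge-hg,\qquad h=Ce^{-kP/4}.$$
The last step holds because $1-g\le Ce^{-kP/4}$ wherever the bracket is negative. A particle starting from $|y-e_1|\le1/4$ thus stays in $\mathcal B$ until $t_1$ with probability at least $r^h/2$.

Let $\phi$ be $\rho_{r/4}(\cdot-re_1)$ minus its mirror image, and let $f(x)=x_1e^{-|x|^2}$. Paths that touch the mirror contribute zero to the mean of $f$, by symmetry. Therefore $E[Z\int f\phi_{t_1}]\ge c\,r^h$. Since $|\int f\phi_{t_1}|^2\le CQ_{g_1}(\phi_{t_1})$, the Lemma and Hölder's inequality give
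$$\mathsf S(r)\ge c\,r^{h+PH/[2(N-1)]}.$$
Hence $\zeta_N\le Nh+PH$. Taking $P$ to be a large multiple of $\log n$ proves the bound.

*Lower bound in (5).* We compare the cloud with heat flow at each scale, as in the classical Campanato iteration. Let $\omega(r)=r^{1/2}+r^{1/5}$. For $\psi$ of zero mass, let $|\psi|_\omega$ be its Kantorovich norm: the supremum of $\int f\psi$ over all $f$ with modulus of continuity $\omega$. We claim that for each $\delta>0$ there are $T$ and $c_0$, depending only on $d$ and $\delta$, such that
$$\big\|\,|\phi_T|_\omega\big\|_N\le\delta\qquad\text{if }N\xi\le c_0, \tag{7}$$
for both test functions at scale $1$.

Write $\phi=\phi^+-\phi^-$ as a difference of probability densities, and put $\nu=(\phi^++\phi^-)/2$. Measure positions $y$ from the center of mass of $\nu_t$, and set $M=1+\int|y|^2\nu_t$. In this frame the particles are martingales with covariance
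$$\Gamma(y,y')=-D(y-y')+D*\nu_t(y)+D*\nu_t(y')-\int\nu_t\,D*\nu_t .$$
For $x\ne0$ we have $D(x)=\varepsilon\mathbb 1+O(\xi)\,(1+|x|+\log_+|x|^{-1})$. The constant part cancels in $\Gamma$ unless $y=y'$. Since $\nu_t$ is bounded,
$$\Gamma(y,y')=O(\xi)\big(M^{1/2}+|y|+|y'|+\log_+|y-y'|^{-1}\big)\quad(y\ne y'),$$
$$\Gamma(y,y)=\varepsilon\mathbb 1+O(\xi)(M^{1/2}+|y|).$$
So $M$ has drift at most $CM$ and quadratic variation rate at most $C\xi M^2$. By Gronwall's lemma, $\|M\|_N\le C_T$ for $t\le T$ and $N\xi\le1$.

For $f\in C_c^\infty$, apply Itô's formula to $\int\phi_t\,e^{\varepsilon(T-t)\Delta/2}f$. Its drift and its quadratic variation rate are both $O(\xi M)$. The Burkholder inequality, whose constant is $O(\sqrt N)$, gives
$$\Big\|\int f\,(\phi_T-e^{\varepsilon T\Delta/2}\phi)\Big\|_N\le C_{f,T}\sqrt{N\xi}. \tag{8}$$
Now $|e^{\varepsilon T\Delta/2}\phi|_\omega\le CT^{-1/4}$ for $T\ge1$, and we fix $T$ so that this is below $\delta/3$. The functions with modulus $\omega$ and $f(0)=0$ form a precompact set for the norm $\sup|f|/(1+|y|^2)$. Approximate them by finitely many functions in $C_c^\infty$, so closely that the bound on $M$ makes the error less than $\delta/3$. Then (8) proves (7).

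Suppose now that $N\xi\le c_0$ and $\zeta_N\ge N/4$. For $\eta>0$, the number
$$\Lambda=\sup_{r>0}\frac{\mathsf S(r)}{r^{1/2}+\eta r^{1/5}}$$
is finite. Split the integral (3) at the time $Tr^\gamma$. The first part contributes at most $Cr^{\gamma/2}$ to the norm. For the second, use the Markov property, write the evolved cloud as a superposition of increments along an optimal transport plan, and apply (7). For $r\le1$ this gives
$$A(r)\le Cr^{1/2}+\delta\Lambda\,(r^{1/2}+\eta r^{1/5}).$$
By (4) and the boundedness of $\mathsf S$, we get $\Lambda\le C'+C_1\delta\Lambda$. Here $C_1$ is an absolute constant and $C'$ does not depend on $\eta$. Take $\delta=1/(2C_1)$ and let $\eta\to0$. We obtain $\zeta_N\ge N/2$.

Start from $\zeta_2\ge1$ and use $\zeta_{2N}\ge\zeta_N$. By induction, $\zeta_N\ge N/2$ for every power of two $N\le c_0/\xi$. Monotonicity in $N$ gives the lower bound in (5). ∎

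We turn to high dimensions. The following statement replaces (1).

**Proposition.** *For each $n\ge2$ there are $\varepsilon_n>0$ and polynomials $b_{n,k}(\gamma)$ such that, for every $K$ and all $d,\xi$ with $\varepsilon\le\varepsilon_n$,*
$$\sigma_{2n}=\frac{n(n-1)}d\Big[\sum_{k<K}b_{n,k}(\gamma)\,\varepsilon^k+O(\varepsilon^K)\Big]. \tag{9}$$
*The error constant depends only on $n$ and $K$. Moreover*
$$b_{n,0}=2\xi,\qquad b_{n,1}=-14\xi^2-6\xi^3+\gamma\xi\big(2\xi-2-\tfrac12\gamma^2\big), \tag{10}$$
$$b_{n,2}(0)=b_{2,2}(0)-640\,(n-2). \tag{11}$$

*Proof.* We express the exponent as a relaxation rate of particle configurations. This viewpoint is due to Refs. [12,14]; Gat and Zeitak [14] also observed that the motion becomes nearly deterministic at large $d$.

Fix $t_0>0$, put $s=\log(1+t/t_0)$, and measure distances in units of $(t+t_0)^{1/\gamma}$. By (2), the variables $w_a=(r_a^\gamma-1)/\gamma$ form a diffusion in the time $s$ with generator
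$$\varepsilon\mathcal A-\sum_aw_a\partial_a,\qquad\mathcal A=\sum_{a,b}c_{ab}\partial_a\partial_b .$$
For $a=(ij)$ and $b=(kl)$,
$$c_{ab}=\frac{(r_ar_b)^{-\xi}}{2\varepsilon}\,x_{ij}\cdot[D(x_{il})+D(x_{jk})-D(x_{ik})-D(x_{jl})]\,x_{kl}. \tag{12}$$
With $|w|$ the maximum norm, $|c_{ab}|\le1+2|w|$. Near $w=0$ the coefficients are smooth, uniformly in $0\le\gamma\le2$. Their Taylor coefficients are polynomials in $\gamma$ and $1/(d-1)=\varepsilon\gamma/(1-\varepsilon\gamma)$.

We regard pairs of particles as edges of a graph. Up to quadratic terms and terms of order $1/d$,
$$c_{aa}=1+\gamma w_a,\qquad c_{ab}=\tfrac14\big[1+2w_a+2w_b-(2+\xi)w_e\big] \tag{13}$$
when $a,b,e$ form a triangle, and $c_{ab}=0$ for disjoint edges. The constant part $c^0$ of this matrix is positive definite.

*Step 1: an invariant cone.* Put $z=w/\sqrt\varepsilon$, $V=e^{|z|}$ and $\|\mu\|=\int V\,d|\mu|$. Let $T_s$ be the transition kernel of $z$. Each coordinate obeys $dz=-z\,ds+[2(1+\gamma\sqrt\varepsilon z)]^{1/2}d\beta$. Therefore
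$$Ee^{q(0)z(s)}=\exp\Big[q(s)z(0)+\int_0^sq^2\Big],\qquad q'=-q+\gamma\sqrt\varepsilon\,q^2 .$$
For $\varepsilon\le1/64$ and $|q(0)|\le2$ we have $|q(s)|\le|q(0)|e^{-s/2}$, so that
$$T_sV^k\le CV^{ke^{-s/2}},\qquad k=1,2. \tag{14}$$

Let $T^0_s$ be the Ornstein–Uhlenbeck kernel with mean $e^{-s}z$ and covariance $(1-e^{-2s})c^0$. For fixed $s\ge2$, uniformly in $\gamma$,
$$\sup_z\frac{\|T_s(z,\cdot)-T^0_s(z,\cdot)\|}{V(z)}\to0\qquad(\varepsilon\to0). \tag{15}$$
For large $|z|$ this follows from (14), which also holds for $T^0$. On bounded sets of $z$ the coefficients converge to $c^0$ with all derivatives. The laws then converge weakly [15], their densities are locally equicontinuous by interior parabolic regularity [16], and (14) with $k=2$ controls the tails.

Call a signed measure *irreducible* if it is symmetric under relabeling of the $N$ particles and its marginal on any $N-1$ of them vanishes. The kernel $T_s$ preserves this property. View a monomial in the $z_a$ as a multigraph. An irreducible $\mu$ annihilates it unless the graph covers all $N$ vertices. The covering graphs of lowest degree are the perfect matchings, and all of them have the same integral
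$$J(\mu)=\int z_{12}z_{34}\cdots z_{N-1,N}\,d\mu .$$

Taylor expansion of the Gaussian kernel in $e^{-s}z$ gives, for irreducible $\mu$ and $s\ge2$,
$$\|\mu T_s^0\|\le K_0e^{-ns}\big(|J(\mu)|+e^{-s}\|\mu\|\big).$$
Fix $s_0\ge2$ with $K_0e^{-s_0}\le1/16$. For small $\varepsilon$, (15) yields
$$\|\mu T_{s_0}\|\le e^{-ns_0}\big(K_0|J(\mu)|+\tfrac18\|\mu\|\big).$$
Since $|c_{12,34}|\le C(\varepsilon+|w|)$, Itô's formula also gives
$$|J(\mu T_s)-e^{-ns}J(\mu)|\le C\sqrt\varepsilon\,\|\mu\|\qquad(s\le s_0).$$
For small $\varepsilon$, these two inequalities show that $T_{s_0}$ preserves the cone $\|\mu\|\le4K_0|J(\mu)|$. Outside the cone, it multiplies the norm by at most $\frac38e^{-ns_0}$.

Let $\phi$ be a test function at scale $r$, take $t_0=r^\gamma$, and let $\mu_s$ be the image of $E\phi_t^{\otimes N}$ in the variables $z$. This measure is irreducible and does not depend on $r$. The variable $W_t=-Q_{r^\gamma}(\phi_t)$ is nonnegative and has constant positive mean, because $ER(t)=R(0)+t$ and $\phi$ has zero mass. Thus
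$$|J(\mu_s)|=\frac{EW_t^n}{[\gamma\sqrt\varepsilon\,(t+t_0)]^n}\ge c\,e^{-ns}.$$
The orbit must therefore enter the cone. For all large $s$,
$$\|\mu_s\|\le C|J(\mu_s)|, \tag{16}$$
with $C$ depending only on $n$.

*Step 2: relaxation rate and exponent.* Put $F(s)=-\frac d{ds}\log|J(\mu_s)|$. By Step 1, $F(s)=n+O(\sqrt\varepsilon)$ at large $s$. Suppose that $F_-\le F(s)\le F_+$ at large $s$ for both test functions, with $0<F_-<2n$. We claim that
$$c\,r^{\gamma F_+}\le S_N(r)\le C\,r^{\gamma F_-}. \tag{17}$$
In this step the constants may depend on $d$ and $\xi$.

By irreducibility, $\chi$ may be replaced by $\chi-\chi(0)=O(r^\gamma)$ in $EQ_\chi(\phi_t)^n$. For $t\le1$ this gives
$$\|Q_\chi(\phi_t)\|_n\le C\,t_0^{F_-/n}(t+t_0)^{1-F_-/n}.$$
For $t>1$, the Markov property at time $1$ gives
$$EQ_\chi(\phi_t)^n\le C\,t_0^{F_-}\min\{1,(t-1)^{-d/\gamma}\}.$$
We have $F_-<2n$, and $d/\gamma>n$ for small $\varepsilon$. Minkowski's inequality in (3), followed by (4), gives the upper bound.

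For the lower bound take $t=1-t_0$, so that $e^{-s}=r^\gamma$. In the integral defining $J$, use
$$r_a^\gamma=c\int_0^\infty(1-e^{-\tau r_a^2})\,\tau^{-1-\gamma/2}d\tau .$$
Truncating to a large compact range $\tau_1\le\tau\le\tau_2$ changes $J(\mu_s)$ by an arbitrarily small multiple of $\|\mu_s\|$. This error is absorbed by (16). In Fourier space, $Q_{g_\tau}\le CQ_{g_{\tau_2}}$ on that range. Hence $|J(\mu_s)|\le C\,EQ_{g_{\tau_2}}(\phi_t)^n\le CS_N(r)$ by the Lemma, which proves (17).

*Step 3: the expansion.* Put $m=w_{56}w_{78}\cdots w_{N-1,N}$, with $m=1$ if $n=2$, and write
$$[f]=\frac{\int f\,d\mu_s}{\int w_{12}w_{34}\,m\,d\mu_s}.$$
Perfect matchings have value $1$ and graphs that miss a vertex have value $0$. By (16), a monomial of degree $|\alpha|\ge n$ satisfies $|[w^\alpha]|\le C_\alpha\varepsilon^{(|\alpha|-n)/2}$. Itô's formula gives the exact equations
$$n-F=\varepsilon\,n(n-1)\,[c_{12,34}\,m],\qquad\frac d{ds}[w^\alpha]=-(|\alpha|-F)[w^\alpha]+\varepsilon[\mathcal Aw^\alpha]. \tag{18}$$
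The Taylor remainder of $c_{ab}$ of order $k$ is $O(|w|^k)$ for all $w$, so it contributes $O(\varepsilon^{(k-n)/2})$.

Suppose that, as $s\to\infty$, each $[w^\alpha]$ stays within $O(\varepsilon^K)$ of a polynomial in $(\gamma,\varepsilon)$. This holds for $K=0$. Then the same is true of $[c_{12,34}m]$ and $[\mathcal Aw^\alpha]$. For $|\alpha|>n$ the damping rate $|\alpha|-F$ is at least $1/2$, so (18) raises the accuracy to $O(\varepsilon^{K+1})$.

By induction the expansion exists to all orders. Its coefficients are fixed by the stationary form of (18) and do not depend on the test function. With (17) and $\gamma\varepsilon=1/d$, this proves (9). The bracket in (9) is the expansion of $[c_{12,34}m]$.

*Step 4: the first correction.* For $|\alpha|>n$ write $[w^\alpha]=\varepsilon X(w^\alpha)+O(\varepsilon^2)$. Equations (13) and (18) give the following rules, in which isolated edges play no role.

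- With $n+1$ edges, $X=2\gamma$ for a doubled edge, $X=2$ for a path of three edges, and $X=-\frac32(2+\xi)$ for a star of three edges. Otherwise $X=0$.
- With $n+2$ edges, $X$ is the sum, over all perfect matchings contained in the multigraph, of $c^0$ of the two remaining edges.
- With more edges, $X=0$.

Put $B_k=w_{14}^k+w_{23}^k-w_{13}^k-w_{24}^k$ and $w_+=w_{12}+w_{34}$. Apart from its term in $1/(d-1)$, the coefficient (12) is
$$c_{12,34}=\tfrac14(r_{12}r_{34})^{-\xi}\,(r_{14}^2+r_{23}^2-r_{13}^2-r_{24}^2)(r_{14}^\xi+r_{23}^\xi-r_{13}^\xi-r_{24}^\xi).$$
Its quadratic, cubic and quartic parts are $\xi/2$ times
$$B_1^2,\qquad \tfrac12(3\xi-2)B_1B_2-\xi w_+B_1^2,$$
$$\tfrac13(\xi-\gamma)^2B_1B_3+\tfrac14\xi(\xi-\gamma)B_2^2-\tfrac12\xi(3\xi-2)w_+B_1B_2+B_1^2\big[\xi^2w_{12}w_{34}+\xi(w_{12}^2+w_{34}^2)\big].$$
The matchings in $B_1^2$ have total coefficient $4$, so $b_{n,0}=2\xi$. The rules give the following values.

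| $f$ | $B_1B_2$ | $w_+B_1^2$ | $B_1B_3$ | $B_2^2$ | $w_+B_1B_2$ | $B_1^2w_{12}w_{34}$ | $B_1^2w_{12}^2$ |
|---|---|---|---|---|---|---|---|
| $X(f)$ | $8\gamma$ | $40+12\xi$ | $12$ | $0$ | $4$ | $2$ | $4$ |

The cubic part thus contributes $-12\xi^3-4\xi^2-8\xi$, and the quartic part contributes $6\xi^3-10\xi^2+8\xi$.

In the remaining term of (12), with prefactor $\xi/(d-1)$, only matchings count at this order. The unit matrix gives $2\xi$, and each of the four projectors $\hat{\mathbf r}\hat{\mathbf r}$ gives $-(4+\gamma^2)/8$. Adding the three contributions proves (10).

*Step 5: dependence on $n$ at the next order.* Set $\gamma=0$. Let $f$ be a monomial of degree $k\ge3$ in the edges among particles $1,\dots,4$, covering all four. The stationary form of (18) reads
$$(k-2+n-F)[fm]=\varepsilon[(\mathcal Af)m]+2\varepsilon(n-2)\Big[\frac m{w_{56}}\sum_ac_{a,56}\,\partial_af\Big]+\varepsilon(n-2)(n-3)\Big[\frac{f\,c_{56,78}\,m}{w_{56}w_{78}}\Big].$$
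Here $n-F=4n(n-1)\varepsilon+O(\varepsilon^2)$. The first bracket on the right is independent of $n$ through order $\varepsilon$. To that order the third bracket is $4\varepsilon X(f)$, and the second is $\varepsilon Y(f)$, where $Y(f)=\sum_aX(c_{a,56}\partial_af)$. The part of the $\varepsilon^2$ coefficient of $[fm]$ that depends on $n$ is therefore
$$(n-2)\,\frac{2Y(f)-16X(f)}{k-2}. \tag{19}$$

Put $p_j=w_{15}^j-w_{25}^j$ and $q_j=w_{16}^j-w_{26}^j$. Through third order, and up to terms that miss vertex $5$ or $6$,
$$c_{12,56}=-2p_1q_1+\big\{4p_1q_1w_{12}-2(p_1q_2+q_1p_2)-2(p_1-q_1)^2w_{56}\big\}.$$
For $k\ge5$, both $X(f)$ and $Y(f)$ vanish. For $k=4$ only $-2p_1q_1$ contributes, and it gives $Y(f)=8X(f)$, so (19) vanishes again. For $k=3$ the rules give the following contributions to $X(c_{12,56}h)$, for each type of quadratic monomial $h$ covering $3$ and $4$.

| $h$ | $w_{12}w_{34}$ | $w_{13}w_{34}$ | $w_{13}w_{14}$ | $w_{13}w_{24}$ | $w_{34}^2$ |
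|---|---|---|---|---|---|
| quadratic term | $32$ | $8$ | $-24$ | $24$ | $0$ |
| cubic term | $-8$ | $0$ | $0$ | $-4$ | $0$ |

Hence $Y=48,\,36,\,-72$ for the doubled edge, the path and the star. The corresponding values of $X$ are $0,\,2,\,-6$, so $2Y-16X=96,\,40,\,-48$.

At $\gamma=0$ the cubic part of $c_{12,34}$ is $2B_1B_2-2w_+B_1^2$. It contains these three graphs with total coefficients $8,\,-16,\,16$. The sum is $768-640-768=-640$, which proves (11). ∎

Equation (10) can be checked independently. Expanding it in $\xi$ gives the $1/d^2$ term of $\sigma_N$ as
$$-N(N-2)\big(\xi+\tfrac34\xi^2+\tfrac74\xi^3+\cdots\big)/d^2 .$$
The diagrammatic calculation, Eq. (16) of the first paper in Ref. [5], has the coefficients $1$, $3/4$ and the numerical value $1.74988$.

Because (9) is uniform in $\xi$, it remains valid where the anomaly turns over.

**Theorem 2.** *Put $b=-b_{2,2}(0)/104$, an absolute constant, and*
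$$\xi_n=2-\sqrt{\frac{52}d}-\frac1d\Big[b+\frac{80}{13}(n-2)\Big].$$
*For each $n\ge2$ there are $\lambda_n$ and $C_n$ such that, for all large $d$, every $\xi\in(0,\,2-\lambda_n/d]$ with $\sigma_{2n}(\xi)\ge\sigma_{2n}(\xi_n)$ satisfies*
$$|\xi-\xi_n|\le C_n\,d^{-5/4}.$$
*The height of the peak is*
$$\sigma_{2n}(\xi_n)=\frac{4n(n-1)}d\Big[1-\sqrt{\frac{52}d}+O(1/d)\Big].$$

*Proof.* Let $\Phi=d\,\sigma_{2n}/[n(n-1)]$. Since $b_{n,1}(0)=-104$ and $\gamma\varepsilon=1/d$, the Proposition gives
$$\Phi=4-2\gamma-104\,\varepsilon+O(1/d+\varepsilon^2).$$
Evaluating at $\xi_n$ gives the stated height.

Choose $\lambda_n$ so large that $\Phi\le4-2\gamma-52\varepsilon+C/d$ for $\varepsilon\le1/\lambda_n$. Any $\xi$ as in the statement then has $\gamma+\varepsilon\le Cd^{-1/2}$. So $x=\gamma\sqrt d$ lies in a fixed compact subinterval of $(0,\infty)$. On that interval, (9) with $K=4$ gives
$$\sqrt d\,(\Phi-4)=-2x-\frac{104}x+\frac1{\sqrt d}\Big[b_{n,1}'(0)+\frac{b_{n,2}(0)}{x^2}\Big]+\frac{h_n(x)}d+O(d^{-3/2}),$$
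where $h_n$ is smooth. For large $d$ the explicit part is uniformly concave, and its maximum is at
$$x=\sqrt{52}-\frac{b_{n,2}(0)}{104\sqrt d}+O(1/d).$$
An error $O(d^{-3/2})$ can displace the maximum by at most $O(d^{-3/4})$ in $x$, that is, by $O(d^{-5/4})$ in $\xi$. Inserting (11) completes the proof. ∎

In conclusion, the peak of the anomaly approaches the Batchelor limit like $d^{-1/2}$ as the dimension grows. Its leading position is the same for all orders. At the next order it moves toward rougher flows by $80/(13d)$ for each step in $n$, in the direction seen in Ref. [11]. In any fixed dimension the global maximum eventually reaches $\xi=n^{-1/2+o(1)}$.

Three points remain open.

- Theorem 2 does not exclude a further peak inside the layer $2-\xi<\lambda_n/d$, where (9) is not available. We have also not evaluated the constant $b$, which does not affect the shift.
- The two bounds on the position in Theorem 1 differ by a factor $\log n$.
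- Both theorems are asymptotic, so neither decides the comparison of $\sigma_4$ with $\sigma_6$ at $d=3$. For $n$ of order $d$, maximizing the anomaly given by the instanton formula of Ref. [7] formally gives $\xi=2(1+8n/d)^{-1/2}$. This is consistent with Theorem 1, but it is neither proved nor used here.

**References**

[1] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968); Phys. Rev. Lett. **72**, 1016 (1994).

[2] K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75**, 3834 (1995); D. Bernard, K. Gawędzki and A. Kupiainen, Phys. Rev. E **54**, 2564 (1996).

[3] B. I. Shraiman and E. D. Siggia, Phys. Rev. Lett. **77**, 2463 (1996).

[4] M. Chertkov, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. E **52**, 4924 (1995); M. Chertkov and G. Falkovich, Phys. Rev. Lett. **76**, 2706 (1996).

[5] L. Ts. Adzhemyan, N. V. Antonov, V. A. Barinov, Yu. S. Kabrits and A. N. Vasil'ev, arXiv:nlin/0010031; arXiv:nlin/0106023.

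[6] M. Chertkov, Phys. Rev. E **55**, 2722 (1997).

[7] E. Balkovsky and V. Lebedev, Phys. Rev. E **58**, 5776 (1998).

[8] T. D. Drivas, L. Galeati and U. Pappalettera, arXiv:2509.10211; M. Bagnara and U. Pappalettera, arXiv:2612.46979.

[9] S. Armstrong and S. Zahedi, arXiv:2612.50939.

[10] U. Frisch, A. Mazzino and M. Vergassola, Phys. Rev. Lett. **80**, 5532 (1998); U. Frisch, A. Mazzino, A. Noullez and M. Vergassola, Phys. Fluids **11**, 2178 (1999).

[11] A. Mazzino and P. Muratore-Ginanneschi, *Passive scalar turbulence in high dimensions*, arXiv:nlin/0010042.

[12] D. Bernard, K. Gawędzki and A. Kupiainen, J. Stat. Phys. **90**, 519 (1998).

[13] Y. Le Jan and O. Raimond, Ann. Probab. **30**, 826 (2002); **32**, 1247 (2004).

[14] O. Gat and R. Zeitak, Phys. Rev. E **57**, 5511 (1998).

[15] D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes* (Springer, 1979), Ch. 11.

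[16] V. I. Bogachev, N. V. Krylov, M. Röckner and S. V. Shaposhnikov, *Fokker–Planck–Kolmogorov Equations* (AMS, 2015), Ch. 6.
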